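\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\hm}{\mathcal M}
\newcommand{\hr}{\mathcal R}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[A short proof of a Rokhlin type theorem]{A short proof of Liao's Rokhlin type theorem for simple nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liao proved that a strongly outer $\Z$-action on a unital separable simple stably finite nuclear $C^*$-algebra with property (SI) has Rokhlin dimension at most one, provided that it fixes every trace and the extreme traces form a compact finite dimensional space. We give a short proof. The tracial Rokhlin tower is read off from the polar decomposition of one element, which is built with an ordinary partition of unity.
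\end{abstract}

\maketitle

\section{Introduction}

Rokhlin's Lemma cuts an aperiodic measure preserving system, up to a small error, into the levels of a tall tower. Connes proved a version for automorphisms of finite von Neumann algebras \cite{Con75}, and Kishimoto proved one for UHF algebras \cite{Ki95,Ki96}. Their towers consist of projections, which a simple $C^*$-algebra may lack. The Rokhlin dimension of Hirshberg, Winter and Zacharias \cite{HWZ} allows towers of positive elements in several colors instead. Extending a result of Matui and Sato for finitely many extreme traces, Liao showed that two colors are enough in the following situation.

\begin{thm}[{\cite[Theorem 1.1]{Liao}}]\label{thm:main}
Let $\alpha$ be an automorphism of a unital separable simple stably finite nuclear $C^*$-algebra $A$ with property (SI). Assume that
\begin{enumerate}
\item[(a)] the set $\partial T(A)$ of extreme tracial states is closed and of finite covering dimension;
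\item[(b)] $\tau\circ\alpha=\tau$ for every $\tau\in T(A)$;
\item[(c)] the $\Z$-action generated by $\alpha$ is strongly outer.
\end{enumerate}
Then $\dim_{\mathrm{Rok}}(\alpha)\leq 1$.
\end{thm}

Property (SI) is recalled in Section 6. In this setting it is automatic when $A$ is $\mathcal Z$-stable \cite{Ro,MS}, and hence when $A$ has finite nuclear dimension \cite{Wi}.

Connes' theorem supplies a tower at each extreme trace. The difficulty is to glue these towers, because an ordinary partition of unity destroys orthogonality. Liao glues twice. Starting from a theorem of Ocneanu, he constructs commuting order zero maps as in \cite{KR} and merges them into invariant central matrix algebras. From these he makes an orthogonal partition of unity, which then glues the towers.

Later work reaches greater generality. Gardella, Hirshberg and Vaccaro \cite{GHV} treat amenable groups, using equivariant complemented partitions of unity and model actions. Wouters \cite{Wo} obtains finite Rokhlin dimension for $\mathcal Z$-stable algebras without assuming (b), again through commuting order zero maps. The local-to-global principle of Szab\'o and Wouters \cite{SW} takes equivariant property Gamma as its input, and a recent preprint \cite{OAI} obtains equivariant $\mathcal Z$-stability with no condition on the traces. Tracial towers for amenable groups, under the analogue of (a) for invariant traces, appear in \cite{ELNW}.

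The purpose of this note is to show that Theorem \ref{thm:main} needs none of this machinery. We glue eigenvectors instead of towers. The equation $\alpha(x)=\lambda x$ is linear, so an ordinary partition of unity preserves it. The glued element is no longer unitary, but a small change in the local eigenvalues forces its polar part to be a Haar unitary. The spectral projections of that unitary form the tower. There is only one gluing, and the local pieces need not commute with one another. Ocneanu's theorem, invariant matrix algebras and orthogonal partitions of unity are not used.

Several ingredients come from elsewhere. Kishimoto expressed the Rokhlin property of flows by unitary eigenvectors \cite{KiFlow}, and colored eigenvectors appear in \cite{HSWW}. Gluing along a colored cover of $\partial T(A)$ is as in \cite{KR,Liao}. The subharmonicity in Lemma \ref{lem:sub} is due to Brown \cite{Br}, and the regularizing effect of adding a Haar unitary is familiar from random matrix theory (e.g.\ \cite{RV}). To our knowledge, the new point is to produce that effect by detuning eigenvalues and to use it for gluing. Section 5 is the $\sigma$-ideal argument of \cite{KR} and \cite[Section 5]{Liao}. Section 6 shortens the argument of Matui and Sato recorded in \cite[Section 6]{Liao}, which rests on an idea of Kishimoto. Both are proved here in full.

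\section{Preliminaries and Overview}

Throughout, $A$ and $\alpha$ are as in Theorem \ref{thm:main}. Being unital, stably finite and nuclear, $A$ has a tracial state \cite{Ha}. We put $K=\partial T(A)$ and $d=\dim K$. Given (b), \textit{strong outerness} means that for every $\tau\in T(A)$, all nonzero powers of the extension of $\alpha$ to $\pi_\tau(A)''$ are outer.

\begin{defn}[{\cite[Definition 2.3]{HWZ}}]\label{def:rok}
We have $\dim_{\mathrm{Rok}}(\alpha)\leq1$ if for every $p\in\N$, $\e>0$ and finite set $F\subseteq A$, there are positive contractions $f^{(c)}_{i,r}\in A$, indexed by $c,i\in\{0,1\}$ and $0\leq r\leq p-1+i$, such that
\begin{enumerate}
\item $\|f^{(c)}_{i,r}f^{(c)}_{i',r'}\|<\e$ for $(i,r)\neq(i',r')$;
\item $\|1-\sum_{c,i,r}f^{(c)}_{i,r}\|<\e$;
\item $\|\alpha(f^{(c)}_{i,r})-f^{(c)}_{i,r+1}\|<\e$ for $r<p-1+i$;
\item $\|\alpha(f^{(c)}_{0,p-1}+f^{(c)}_{1,p})-(f^{(c)}_{0,0}+f^{(c)}_{1,0})\|<\e$;
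\item $\|[f^{(c)}_{i,r},a]\|<\e$ for $a\in F$.
\end{enumerate}
\end{defn}

Write $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$ and $\|a\|_{2,u}=\max_{\tau\in T(A)}\|a\|_{2,\tau}$. The maximum is attained on $K$. Fix a free ultrafilter $\omega$ on $\N$, let $A_\omega$ be the norm ultrapower, and let $F(A)=A_\omega\cap A'$. Set
$$
\|(a_n)\|_{2,\omega}=\lim_{n\to\omega}\|a_n\|_{2,u},\qquad J_A=\{a\in A_\omega:\|a\|_{2,\omega}=0\}.
$$
The \textit{tracial ultrapower} is $A^\omega=A_\omega/J_A$. We keep the letter $\alpha$ for all induced automorphisms. By a \textit{limit trace} we mean a trace on $A^\omega$ of the form $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ with all $\tau_n\in K$. Limit traces are $\alpha$-invariant, and $\|y\|_{2,\omega}$ is the supremum of $\|y\|_{2,\tau}$ over all limit traces $\tau$.

We use the diagonal argument in its usual form, Kirchberg's $\e$-test.

\begin{lem}[{\cite[Lemma 3.1]{KR}}]\label{lem:test}
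Let $X$ be a set and let $\rho^{(k)}_n:X\to[0,\infty)$ be functions, for $k,n\in\N$. For $s\in X^\N$ put $\rho^{(k)}(s)=\lim_\omega\rho_n^{(k)}(s_n)$. If $\inf_s\max_{k\leq m}\rho^{(k)}(s)=0$ for each $m$, then some $s$ satisfies $\rho^{(k)}(s)=0$ for all $k$.
\end{lem}

A well-known consequence is that \textit{the norm unit ball of $A^\omega$ is $\|\cdot\|_{2,\omega}$-complete}. Indeed, given a Cauchy sequence of contractions $y_k$, put $r_k=\sup_{j\geq k}\|y_j-y_k\|_{2,\omega}$. The first $m$ of the conditions $\|y-y_k\|_{2,\omega}\leq r_k$ hold for $y=y_m$, so by the $\e$-test some contraction $y$ satisfies all of them. Multiplication, the involution and $\alpha$ are $\|\cdot\|_{2,\omega}$-continuous on the unit ball, so algebraic relations pass to such limits.

We quote two theorems. The first concerns a single trace.

\begin{thm}[Connes \cite{Con75,Con76}; see also {\cite[Chapters XVI and XVII]{Ta}}]\label{thm:connes}
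Let $\hr$ be an injective $\mathrm{II}_1$ factor with separable predual, and let $\beta$ be an automorphism of $\hr$ whose nonzero powers are all outer. For every $n\in\N$, $\delta>0$ and finite set $F\subseteq\hr$, there are projections $(p_k)_{k\in\Z/n}$ with sum $1$ such that $\|\beta(p_k)-p_{k+1}\|_2<\delta$ and $\|[p_k,a]\|_2<\delta$ for all $k$ and all $a\in F$.
\end{thm}

The second involves no dynamics and only provides ordinary partitions of unity. Let $\hm$ be the $C^*$-algebra of bounded $\|\cdot\|_{2,u}$-Cauchy sequences in $A$, modulo the null sequences. The traces of $A$ and the automorphism $\alpha$ extend to $\hm$. Each contraction in $\hm$ is a $\|\cdot\|_{2,u}$-limit of contractions in $A$. Hence we may represent elements of $A^\omega$ by bounded sequences in $\hm$.

\begin{thm}[Ozawa {\cite[Theorem 3]{Oz}}]\label{thm:ozawa}
For $K=\partial T(A)$ compact, $C(K)$ embeds unitally in the center of $\hm$ in such a way that $\tau(g)=g(\tau)$ for all $g\in C(K)$ and $\tau\in K$.
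\end{thm}

Applying the formula to $|g-g(\tau)|^2$ gives
\begin{equation}\label{eq:scalar}
\|g-g(\tau)1\|_{2,\tau}=0\qquad(g\in C(K),\ \tau\in K).
\end{equation}
By (b) we also have $\|\alpha(g)-g(\tau)1\|_{2,\tau}=0$, so $\alpha(g)=g$.

Here is the plan of the proof. We glue local unitary eigenvectors along a cover of $K$ with $d+1$ colors and obtain $x=x_0+\dots+x_d$. At each limit trace, some $x_\ell$ is a unitary times a scalar $t\geq1/(d+1)$. The danger is that the other summands cancel it. To prevent this we give the colors slightly different eigenvalues. The difference is invisible to $\alpha$ in the limit, but high powers of $\alpha$ rotate the summands independently, and these powers preserve the traces. So the distribution of $x$ does not depend on the relative phases of its summands (Section 3). The maximum principle then bounds the Fuglede--Kadison determinant of $x$ below by $1/(d+1)$, and this yields the polar decomposition and the tower (Section 4). Finally we lift the tower to $F(A)$ (Section 5) and absorb the remainder by property (SI) (Section 6).

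\section{Eigenvectors in the tracial central sequence algebra}

This section contains the only gluing argument of the paper. Its result is the following.

\begin{prop}\label{prop:eigen}
For every $\lambda\in\T$ there are $x_0,\dots,x_d\in A^\omega\cap A'$ with $\alpha(x_\ell)=\lambda x_\ell$ such that $x(w):=\sum_\ell w_\ell x_\ell$ is a contraction for all $w\in\T^{d+1}$, and such that for every limit trace $\tau$:
\begin{enumerate}
\item[(i)] for each noncommutative $*$-polynomial $P$, the number $\tau(P(x(w)))$ does not depend on $w\in\T^{d+1}$;
\item[(ii)] $\|x_\ell^*x_\ell-t^21\|_{2,\tau}=0$ for some $\ell$ and some $t\geq1/(d+1)$.
\end{enumerate}
\end{prop}

We first restate Connes' theorem in terms of eigenvectors.

\begin{lem}\label{lem:local}
For every $\tau\in K$, $\lambda\in\T$, $\e>0$ and finite set $F\subseteq A$, there is a unitary $v\in A$ with
$$
\|\alpha(v)-\lambda v\|_{2,\tau}<\e,\qquad\|[v,a]\|_{2,\tau}<\e\quad(a\in F).
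$$
\end{lem}

\begin{proof}
The algebra $\pi_\tau(A)''$ is a finite injective factor with separable predual. It has an outer automorphism, so it is of type $\mathrm{II}_1$. Choose $n$ and an $n$-th root of unity $\zeta$ with $|\zeta-\lambda|<\e/2$. Apply Theorem \ref{thm:connes} to the extension $\beta$ of $\alpha$, with $\delta=\e/(2n)$, and put $v'=\sum_k\zeta^{-k}p_k$. Since
$$
\beta(v')-\zeta v'=\sum_k\zeta^{-k}(\beta(p_k)-p_{k+1}),
$$
the unitary $v'$ satisfies the required inequalities in $\pi_\tau(A)''$. By Kaplansky's theorem, $v'$ is a $2$-norm limit of unitaries $\pi_\tau(e^{ih})$ with $h=h^*\in A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eigen}]
By Kronecker's theorem there is $z=(z_0,\dots,z_d)$ whose powers are dense in $\T^{d+1}$. For each $\ell$ and $n$ choose $\lambda_{\ell,n}\in\T$ with
$$
(\lambda_{\ell,n})^n=z_\ell,\qquad|\lambda_{\ell,n}-\lambda|\leq\pi/n.
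$$
Let $F_1\subseteq F_2\subseteq\cdots$ be finite subsets of $A$ with dense union.

Fix $n$. For each $\ell$ and $\tau\in K$, Lemma \ref{lem:local} gives a unitary $v\in A$ with
\begin{equation}\label{eq:local}
\|\alpha(v)-\lambda_{\ell,n}v\|_{2,\tau}<n^{-2},\qquad\|[v,a]\|_{2,\tau}<n^{-2}\quad(a\in F_n).
\end{equation}
These are open conditions on $\tau$. So $K$ is covered by open sets on each of which, for every $\ell$, a single unitary satisfies \eqref{eq:local}. As $\dim K=d$, this cover has a finite open refinement $\U_0\sqcup\dots\sqcup\U_d$ in which each $\U_\ell$ consists of pairwise disjoint sets (see \cite[Proposition 1.5]{KW}). Let $(g_O)$ be a subordinate partition of unity. For $O\in\U_\ell$, choose a unitary $v_O$ that satisfies \eqref{eq:local} for this $\ell$ and all $\tau\in O$. Define elements of $\hm$ by
$$
x_{\ell,n}=\sum_{O\in\U_\ell}g_Ov_O,\qquad t_{\ell,n}=\sum_{O\in\U_\ell}g_O.
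$$
Then $x_{\ell,n}^*x_{\ell,n}=t_{\ell,n}^2$ and $\sum_\ell t_{\ell,n}=1$. Each $\sum_\ell w_\ell x_{\ell,n}$ is a contraction, being a convex combination of unitaries with central coefficients. At a given $\tau\in K$, at most one $g_O$ with $O\in\U_\ell$ is nonzero. Hence \eqref{eq:scalar} and \eqref{eq:local} give
$$
\|\alpha(x_{\ell,n})-\lambda_{\ell,n}x_{\ell,n}\|_{2,u}\leq n^{-2},\qquad\|[x_{\ell,n},a]\|_{2,u}\leq n^{-2}\quad(a\in F_n).
$$
Thus $x_\ell:=(x_{\ell,n})_n$ lies in $A^\omega\cap A'$ and satisfies $\alpha(x_\ell)=\lambda x_\ell$.

Using the first estimate $n$ times, we also get
$$
\|\alpha^n(x_{\ell,n})-z_\ell x_{\ell,n}\|_{2,u}\leq1/n.
$$
So the automorphism $\gamma$ of $A^\omega$ defined by $\gamma((a_n)_n)=(\alpha^n(a_n))_n$ satisfies $\gamma(x_\ell)=z_\ell x_\ell$, and therefore $\gamma(x(w))=x(zw)$. By (b), $\gamma$ preserves every limit trace $\tau$. The continuous function $w\mapsto\tau(P(x(w)))$ is thus invariant under multiplication by $z$, so it is constant. This proves (i).

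If $\tau$ is given by the sequence $(\tau_n)$, the numbers $t_\ell=\lim_\omega t_{\ell,n}(\tau_n)$ add up to $1$, and $\|x_\ell^*x_\ell-t_\ell^21\|_{2,\tau}=0$ by \eqref{eq:scalar}. Taking the largest $t_\ell$ proves (ii).
\end{proof}

\section{A Rokhlin type theorem for the tracial ultrapower}

We now turn the eigenvectors into a tower.

\begin{thm}\label{thm:tracial}
For every $N\in\N$ there is a projection $q\in A^\omega\cap A'$ with $\alpha^N(q)=q$ and $\sum_{k=0}^{N-1}\alpha^k(q)=1$.
\end{thm}

The tool is the following computation of Brown \cite{Br} (see also \cite{HS}).

\begin{lem}\label{lem:sub}
Let $\tau$ be a tracial state on a unital $C^*$-algebra $B$, let $a,b\in B$, and let $\e>0$. Then $L(\zeta)=\tau(\log(|a+\zeta b|^2+\e))$ is subharmonic on $\C$. In particular, $L(0)\leq\max_{\zeta\in\T}L(\zeta)$.
\end{lem}

\begin{proof}
Put $y=a+\zeta b$ and $R=(y^*y+\e)^{-1}$. Along a smooth path $h$ of positive invertible elements, the derivative of $\tau(\log h)$ is $\tau(h^{-1}h')$. Hence $\partial_{\bar\zeta}L=\tau(Rb^*y)$. Since $\partial_\zeta R=-Ry^*bR$, we get
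$$
\partial_\zeta\partial_{\bar\zeta}L=\tau(Rb^*b)-\tau(Ry^*bRb^*y)=\tau\big((1-yRy^*)\,bRb^*\big).
$$
This is nonnegative because $yRy^*\leq1$ and $bRb^*\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tracial}]
Apply Proposition \ref{prop:eigen} with $\lambda=e^{2\pi i/N}$ and put $x=\sum_\ell x_\ell$.

\smallskip
\textit{Step 1: $x^*x$ has little spectral mass near zero.} Let $\tau$ be a limit trace, and let $\mu_\tau$ be the distribution of $x^*x$ under $\tau$, a probability measure on $[0,1]$. Take $\ell$ and $t$ as in (ii), and apply Lemma \ref{lem:sub} with $a=x_\ell$ and $b=x-x_\ell$. For $\zeta\in\T$, the element $a+\zeta b$ has the form $x(w)$. So $L$ is constant on $\T$, by (i) and polynomial approximation. Therefore
$$
\int\log(s+\e)\,d\mu_\tau(s)=L(1)\geq L(0)=\log(t^2+\e)\geq-2\log(d+1).
$$
Letting $\e\downarrow0$ gives $\int\log(1/s)\,d\mu_\tau(s)\leq2\log(d+1)$, whence
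\begin{equation}\label{eq:mass}
\mu_\tau([0,\delta])\leq\frac{2\log(d+1)}{\log(1/\delta)}\qquad(0<\delta<1).
\end{equation}
This bound does not depend on $\tau$ and tends to $0$ with $\delta$.

\smallskip
\textit{Step 2: the polar part of $x$ is a Haar unitary.} Put $h_\delta(s)=\max(s,\delta)^{-1/2}$ and $u_\delta=xh_\delta(x^*x)$. Then $u_\delta$ is a contraction in $A^\omega\cap A'$ with $\alpha(u_\delta)=\lambda u_\delta$. For $0<\delta'\leq\delta$, both $|u_\delta-u_{\delta'}|^2$ and $1-u_\delta^*u_\delta$ are functions of $x^*x$ that take values in $[0,1]$ and vanish on $[\delta,1]$. By \eqref{eq:mass} and completeness, $u_\delta$ converges in $\|\cdot\|_{2,\omega}$, as $\delta\to0$, to an isometry $u\in A^\omega\cap A'$ with $\alpha(u)=\lambda u$. All limit traces vanish on the projection $1-uu^*$, so $u$ is unitary.

Let $k\geq1$. Approximating $h_\delta$ by polynomials, we see that $u_\delta^k$ is a norm limit of elements $P(x)$, where $P$ is a $*$-polynomial with $P(\zeta x)=\zeta^kP(x)$ for $\zeta\in\T$. By (i) with $w=(\zeta,\dots,\zeta)$, every limit trace $\tau$ vanishes on such an element. Hence $\tau(u^k)=0$ for all $k\geq1$. So $u$ is distributed according to Haar measure under every limit trace, and
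\begin{equation}\label{eq:haar}
\|\varphi(u)\|_{2,\omega}=\|\varphi\|_{L^2(\T)}\qquad(\varphi\in C(\T)).
\end{equation}

\smallskip
\textit{Step 3: the tower.} Let $\chi$ be the indicator function of the arc $\{e^{2\pi i\theta}:0\leq\theta<1/N\}$. Choose continuous functions $\varphi_j:\T\to[0,1]$ that converge to $\chi$ in $L^2(\T)$. By \eqref{eq:haar} and completeness, $\varphi_j(u)$ converges to a projection $q\in A^\omega\cap A'$. We have $\alpha^k(\varphi_j(u))=\varphi_j(\lambda^ku)$, so $\alpha^N(q)=q$. Since $\sum_{k=0}^{N-1}\chi(\lambda^k\,\cdot\,)=1$, equation \eqref{eq:haar} also gives $\sum_{k=0}^{N-1}\alpha^k(q)=1$.
\end{proof}

\section{Lifting the tower to the central sequence algebra}

The tower lifts to $F(A)$ with a remainder in $J_A$. In the terminology of \cite{Liao}, $\alpha$ has the approximate Rokhlin property.

\begin{prop}\label{prop:lift}
For every $N\in\N$ there is a positive contraction $f\in F(A)$ such that
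\begin{enumerate}
\item[(i)] $\alpha^N(f)=f$, and $f\alpha^k(f)=0$ for $0<k<N$;
\item[(ii)] $1-\sum_{k=0}^{N-1}\alpha^k(f)\in J_A$;
\item[(iii)] $\|1-f^n\|_{2,\omega}^2=1-1/N$ for all $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift the projection $q$ of Theorem \ref{thm:tracial} to a positive contraction $r\in A_\omega$. Let $C$ be the separable $C^*$-algebra generated by $A$ and $\{\alpha^k(r):k\in\Z\}$, and let $I=C\cap J_A$. Both are $\alpha$-invariant. We claim that some positive contraction $h\in J_A$ satisfies
$$
\alpha(h)=h,\qquad[h,c]=0\quad(c\in C),\qquad hc=c\quad(c\in I).
$$
Take an approximate unit $(e_i)$ of $I$ that is quasi-central in $C$ \cite{Ar}. For fixed $n$, the averages $\frac1n\sum_{k=0}^{n-1}\alpha^k(e_i)$ again form such an approximate unit, and $\alpha$ moves them by at most $2/n$. They lie in $J_A$, and they satisfy any finitely many of the displayed conditions as accurately as we wish. By separability only countably many conditions matter, together with $\|h\|_{2,\omega}=0$. So Lemma \ref{lem:test} proves the claim.

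Put $f=(1-h)r$, a positive contraction that lifts $q$. The ideal $I$ contains $[r,a]$ for $a\in A$, the element $\alpha^N(r)-r$, and $r\alpha^k(r)$ for $0<k<N$. Since $1-h$ is invariant, commutes with $C$ and annihilates $I$, we get $f\in F(A)$ and (i). Properties (ii) and (iii) hold because every $f^n$ lifts $q$, and every limit trace, being invariant, takes the value $1/N$ on $q$.
\end{proof}

\section{From property (SI) to Rokhlin dimension}

It remains to absorb the remainder into a second color. This is the only place where property (SI) is used.

\begin{defn}[{\cite[Definition 2.6]{KR}}]
\textit{Property (SI)} is the following condition on $A$: whenever $e,f\in F(A)$ are positive contractions such that $e\in J_A$ and $\sup_n\|1-f^n\|_{2,\omega}<1$, one can write $e=s^*s$ with $s\in F(A)$ and $fs=s$.
\end{defn}

We need to know that a long cycle together with a fixed point is close to a single cycle. This observation replaces the lemma of Kishimoto (cf.\ \cite[Lemma 2.2]{Ki96}) used in \cite{Liao}.

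\begin{lem}\label{lem:matrix}
Let $\delta_0,\dots,\delta_m$ be the standard basis of $\C^{m+1}$. Define $U\in M_{m+1}$ by $U\delta_j=\delta_{(j+1)\bmod m}$ for $j<m$ and $U\delta_m=\delta_m$. Then there are a unitary $V$ with $\|U-V\|\leq2\pi/m$ and projections $E_0,\dots,E_m$ with sum $1$ such that $VE_jV^*=E_{j+1}$, where $E_{m+1}=E_0$.
\end{lem}

\begin{proof}
The eigenvalues of $U$, with multiplicity, are $e^{2\pi ij/m}$ for $j=0,\dots,m$. Define $V$ by keeping an orthonormal eigenbasis and replacing the $j$-th eigenvalue by $e^{2\pi ij/(m+1)}$. Each eigenvalue moves by at most $2\pi/m$. The unitary $V$ has the same eigenvalues as the cyclic shift of $\C^{m+1}$, so the two are unitarily equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p\in\N$ and $\e>0$. It suffices to find positive contractions in $F(A)$ that satisfy (1)--(4) of Definition \ref{def:rok}. Indeed, we can represent them by sequences of positive contractions in $A$, and for a given finite set $F$ conditions (1)--(5) then hold at $\omega$-almost every index.

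Choose a multiple $m>p$ of $p$ with $4/\sqrt m+4\pi/m<\e$. Take $f$ from Proposition \ref{prop:lift} with $N=m^2$. Put $f_j=\alpha^j(f)$ and $e=1-\sum_{j=0}^{N-1}f_j$, so that $e$ is an $\alpha$-invariant positive contraction in $J_A\cap F(A)$. Property (SI) gives $s\in F(A)$ with $s^*s=e$ and $fs=s$. The elements $s_j=\alpha^j(s)$ satisfy $s_j^*s_j=e$ and $f_js_j=s_j$. By orthogonality of the $f_j$,
$$
f_is_j=\delta_{ij}s_j,\qquad s_i^*s_j=\delta_{ij}e,\qquad es_j=0\qquad(0\leq i,j<N).
$$
Let $W=(w_0,\dots,w_m)$ be the row with entries
$$
w_j=\frac1{\sqrt m}\sum_{k=0}^{m-1}s_{j+km}\quad(0\leq j<m),\qquad w_m=e^{1/2}.
$$
Then $W^*W=e\otimes1_{m+1}$. The map
$$
\psi:M_{m+1}\to F(A),\qquad\psi(b)=WbW^*,
$$
is positive and contractive. It preserves orthogonality, because $\psi(b)\psi(b')=W(e\otimes bb')W^*$.

Let $U$, $V$ and $E_j$ be as in Lemma \ref{lem:matrix}. The rows $\alpha(W)$ and $WU$ agree except in position $m-1$, where they differ by $(s_N-s_0)/\sqrt m$. Thus $\|\alpha(W)-WU\|\leq2/\sqrt m$. For every contraction $b\in M_{m+1}$ it follows that
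\begin{align}
\|\alpha(\psi(b))-\psi(UbU^*)\|&\leq4/\sqrt m<\e,\label{eq:U}\\
\|\alpha(\psi(b))-\psi(VbV^*)\|&\leq4/\sqrt m+4\pi/m<\e.\label{eq:V}
\end{align}

\smallskip
\textit{The first color.} For $0\leq r<p$, let $G_r$ be the sum of the $f_j$ with $0\leq j<N$ and $j\equiv r\pmod p$. Let $P_r$ be the projection onto the span of the $\delta_j$ with $0\leq j<m$ and $j\equiv r\pmod p$. Set
$$
f^{(0)}_{0,r}=G_r-\psi(P_r)\quad(0\leq r<p),\qquad f^{(0)}_{1,r}=0\quad(0\leq r\leq p).
$$
Since $p$ divides $m$, we have $G_rw_j=w_j$ whenever $j<m$ and $j\equiv r\pmod p$. Hence $G_r\psi(P_r)=\psi(P_r)$, and $f^{(0)}_{0,r}=G_r(1-\psi(P_r))$ is a product of commuting positive contractions. These elements are pairwise orthogonal because the $G_r$ are. With indices modulo $p$ we have $\alpha(G_r)=G_{r+1}$ and $UP_rU^*=P_{r+1}$, so \eqref{eq:U} gives (3) and (4). The sum of the first color is
$$
(1-e)-(\psi(1)-w_mw_m^*)=1-\psi(1).
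$$

\smallskip
\textit{The second color.} Cut the cycle $E_0,\dots,E_m$ into blocks of length $p$ and one last block of length $p+1$. That is, put
$$
Q_{0,r}=\sum_{\substack{0\leq j<m-p\\ j\equiv r\ (\mathrm{mod}\ p)}}E_j\quad(0\leq r<p),\qquad Q_{1,r}=E_{m-p+r}\quad(0\leq r\leq p).
$$
These projections add up to $1$. We have $VQ_{i,r}V^*=Q_{i,r+1}$ for $r<p-1+i$, and
$$
V(Q_{0,p-1}+Q_{1,p})V^*=E_0+E_p+\dots+E_{m-p}=Q_{0,0}+Q_{1,0}.
$$
The positive contractions $f^{(1)}_{i,r}=\psi(Q_{i,r})$ are therefore pairwise orthogonal, and they satisfy (3) and (4) by \eqref{eq:V}. Their sum is $\psi(1)$, so the two colors together add up to $1$. Thus (1) and (2) hold exactly, and $\dim_{\mathrm{Rok}}(\alpha)\leq1$.
\end{proof}

\end{document}
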